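\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CRPS}{\mathrm{CRPS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{frontmatter}

\title{Proper forecast evaluation beyond averages:\\ the mean and the tail of the CRPS distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expected scores do not separate forecasts with different tail regimes. It has therefore been proposed to evaluate forecasts of extremes through the whole distribution of a score, or through other procedures that are not averages. Such a procedure can be trusted only if it is proper, that is, if it never rewards a departure from the ideal forecast.

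We determine the proper ones. Consider two distinct distributions of the Continuous Ranked Probability Score (CRPS), in domains of attraction with index below one. Every proper functional ranks the first at least as well as the second if and only if the first has a smaller mean and return levels of no larger order. The mean and the order of magnitude of the tail are thus the only usable features. In particular, the tail index of the CRPS is a proper criterion that needs no calibration check, yet no proper functional systematically penalizes a wrong tail regime. We give the corresponding classification for the ignorance score, and a version for general scores with bounded distributions. In finite samples, we prove under a weak continuity condition that any procedure which remains proper under arbitrarily weak serial dependence is a sum of proper scores.
\end{abstract}

\end{frontmatter}

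\section{Introduction}

Forecasts attract most attention when an extreme event occurs, and this is also when they are hardest to judge. The usual practice compares a predictive distribution $F$ with the observation $y$ through a proper scoring rule $S$, and averages the result over many cases \citep{GR07}. In meteorology the standard choice is the Continuous Ranked Probability Score,
\begin{equation}\label{eq:crps}
\CRPS(F,y)=\int_{\R}\big(F(x)-\one\{x\ge y\}\big)^2\,dx,
\end{equation}
possibly with a weight that emphasizes large values \citep{GR11}. Lower scores are better. Propriety guarantees that, on average, nobody does better than the forecaster who issues the true conditional distribution.

Averages have a known weakness for extremes. \citet{TFNF} showed that a forecast with the wrong tail regime can have an expected weighted CRPS arbitrarily close to the optimum. \citet{BS19} extended this to all proper scores, and \citet{AKSZ} to classes of scores. \citet{TFNF} proposed to apply Extreme Value Theory (EVT) to the distribution of the CRPS instead. Their index is meaningful only for calibrated forecasts, and they asked for a theory of scoring that goes beyond averages. Other departures from averaging include tail calibration \citep{AKSZ} and scores of normalized upper order statistics \citep{BO26}.

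Several particular departures are known to be open to hedging. Examples are skill scores \citep{Murphy73}, evaluation restricted to extreme outcomes \citep{Lerch17}, and medians or geometric means of scores \citep{Corani26,Pohle26}. For binary sequences, \citet{Gokul26} proved that no sound and complete calibration measure is exactly proper, answering a question of \citet{Hagh24}. They also mention two related manuscripts by Dewasurendra, which we have not seen and which may overlap with Section~\ref{sec:finite} in the binary case. For independent outcomes, there are useful proper procedures that are not averages \citep{Wit23,HHW}. We know of no earlier description of all the proper summaries of a score distribution.

In this work we give such a description. Our main result, Theorem~\ref{th:crps}, identifies the proper functionals of the CRPS distribution throughout the range where EVT is applied to this score. It assumes no regularity of the functional. Exactly one feature besides the mean survives, namely the order of magnitude of the return levels. We then consider arbitrary functions of a finite record of forecasts and observations, and find that exact propriety forces additivity.

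Section~\ref{sec:law} treats functionals of the score distribution and their consequences for extremes. Section~\ref{sec:finite} treats general procedures in finite samples, and Section~\ref{sec:disc} discusses the scope of the results. The proofs are in the appendices.

\section{Proper functionals of the score distribution}\label{sec:law}

\subsection{Propriety without expectations}

We use the prediction spaces of \citet{GR13}. A $\sigma$-algebra $\cA$ carries the information available at the time of the forecast. The \emph{ideal} forecast of $Y$ is $G=\mathcal L(Y\mid\cA)$, and a \emph{rival} is any $\cA$-measurable forecast $F$. Less informed forecasters, calibrated or not, are rivals. For the CRPS, all forecasts are assumed to have a finite mean.

Let $\cP$ be the set of laws $\mu$ with a finite mean $m(\mu)$. These are laws on $[0,\infty)$, except in Theorem~\ref{th:log} where they are laws on $\R$. For $0<t<1$, the return level of period $1/t$ is
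\[
q_\mu(t)=\inf\{s:\mu(s,\infty)\le t\}.
\]
Given a score $S$ and $\mu,\nu\in\cP$, we write $\mu\lhd\nu$ if there are a prediction space and a rival $F$ such that $S(G,Y)\sim\mu$ and $S(F,Y)\sim\nu$.

\begin{definition}
A functional $\rho:\cP\to[-\infty,\infty]$ is \emph{proper} for $S$ if $\mu\lhd\nu$ implies $\rho(\mu)\le\rho(\nu)$. We write $\mu\preceq\nu$ if $\rho(\mu)\le\rho(\nu)$ for every proper $\rho$.
\end{definition}

This is a minimal requirement. If $\rho$ fails it, there is a setting in which any consistent estimator of $\rho$ prefers a rival to the ideal forecaster with probability tending to one.

\subsection{Bounded score distributions}

We begin with a result that is not tied to one score. Let $S$ be a proper score with $S(\delta_y,y)=0$ for all $y$, defined on a class that contains the two-point laws. For a fixed $y_0$, put $F_{a,p}=(1-p)\delta_{y_0}+p\delta_{y_0+a}$ and
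\[
\ell_0(a,p)=S(F_{a,p},y_0),\qquad \ell_1(a,p)=S(F_{a,p},y_0+a).
\]
We assume the following for some $y_0$.
\begin{itemize}
\item[(A)] The functions $\ell_0,\ell_1$ are continuous on $[0,\infty)\times[0,1]$. For each $a>0$, $S$ is strictly proper on $\{F_{a,p}:0\le p\le1\}$. The sum $\ell_0(a,\frac12)+\ell_1(a,\frac12)$ is unbounded in $a$.
\end{itemize}
The CRPS has $\ell_0=ap^2$ and $\ell_1=a(1-p)^2$, so it satisfies (A). So do the CRPS with weight $\one\{x>y_0\}$, the energy scores and the squared error of the predictive mean.

\begin{theorem}\label{th:bounded}
Under {\rm(A)}, let $\rho$ be proper and nondecreasing for the stochastic order. Then $\rho(\mu)\le\rho(\nu)$ whenever $\mu$ and $\nu$ have bounded support and $m(\mu)<m(\nu)$. If $\rho$ is also continuous for the Wasserstein distance $W_1$, it is a nondecreasing function of the mean on all of $\cP$.
\end{theorem}

Quantiles, trimmed means, expected shortfalls and geometric means of the score are therefore improper for every such $S$. The reason is that a small hedge lowers some scores and raises others at a cost of second order. Many small hedges can thus reshape the distribution at will while hardly moving its mean; see \ref{app:bounded}.

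\subsection{The classification for the CRPS and the ignorance score}

For unbounded distributions, finitely many hedges no longer suffice, and a second invariant appears.

\begin{definition}
A law $\nu\in\cP$ is \emph{regular} if there are $\xi\in[0,1)$, $K\ge1$ and $t_0\in(0,1)$ such that
\begin{equation}\label{eq:reg}
q_\nu(\lambda t)\le K\lambda^{-\xi}q_\nu(t),\qquad 0<\lambda\le1,\quad 0<t\le t_0 .
\end{equation}
\end{definition}

Bounded laws are regular. So is every law in a domain of attraction with extreme value index $\gamma<1$. Indeed, $x\mapsto q_\nu(1/x)$ is then regularly varying with index $\max(\gamma,0)$, and \eqref{eq:reg} follows from Potter's bounds \citep[Corollary 1.2.10 and Proposition B.1.9]{dHF}. The condition $\gamma<1$ is also the one used by \citet{TFNF}.

\begin{theorem}\label{th:crps}
Let $S$ be the CRPS, let $\mu\in\cP$, and let $\nu\neq\mu$ be regular. Then
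\begin{equation}\label{eq:order}
\mu\preceq\nu\iff m(\mu)<m(\nu)\ \text{ and }\ q_\mu(t)=O\big(q_\nu(t)\big)\text{ as }t\downarrow0 .
\end{equation}
Consequently, a functional $\rho$ of regular laws extends to a proper functional if and only if $\rho(\mu)\le\rho(\nu)$ whenever the right-hand side of \eqref{eq:order} holds.
\end{theorem}

No monotonicity, continuity or measurability of $\rho$ is assumed. The proof is in \ref{app:crps}, where we also show that \eqref{eq:order} fails at $\gamma=1$. Among the usual outputs of a tail analysis of the CRPS, the theorem excludes return levels of fixed period, the upper endpoint and the constant in front of a power tail.

\citet{TFNF} suggested carrying their approach over to the ignorance score $S(f,y)=-\log f(y)$, where $f$ is a Lebesgue density. Here the classification holds without any condition on the tails; see \ref{app:log}.

\begin{theorem}\label{th:log}
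For the ignorance score and distinct $\mu,\nu\in\cP$, one has $\mu\preceq\nu$ if and only if $m(\mu)<m(\nu)$ and $\int_0^1e^{c(q_\mu(t)-q_\nu(t))}dt<\infty$ for some $c>0$.
\end{theorem}

When both laws have an exponential moment near zero, the second condition is automatic and only the mean is left.

\subsection{Consequences for extremes}\label{sec:cons}

We return to the CRPS and write $\mu_F$ for the law of $\CRPS(F,Y)$. The following claims are proved in \ref{app:cons}. The first is positive. Define
\[
\gamma_+(\mu)=\limsup_{t\downarrow0}\frac{\log(1+q_\mu(t))}{\log(1/t)},
\]
which equals $\max(\gamma,0)$ in a domain of attraction with index $\gamma$.

\begin{corollary}\label{cor:index}
The tail index $\gamma_+$ is proper on all of $\cP$.
\end{corollary}

If $Y$ is integrable and $|Y|$ has tail index $\gamma_Y>0$, this yields the skill index
\[
I(F)=1-\gamma_+(\mu_F)/\gamma_Y .
\]
It vanishes for the climatology, whose score differs from $|Y|$ by a bounded amount. It is maximized by the ideal forecaster over \emph{all} rivals, so calibration need not be checked beforehand. For ideal forecasts it cannot decrease as information grows. It measures how far the size of extremes is anticipated: the ideal forecaster reaches $I=1$ when $Y$ is a known heavy-tailed signal plus Gaussian noise.

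The second consequence is that the CRPS distribution does not solve the problem of tail regimes.

\begin{corollary}\label{cor:blind}
Let $F^\circ$ be a rival that differs from $G$ with positive probability, with $\mu_{F^\circ}$ regular. For every $\gamma<1$ there is a rival $F$, all of whose forecasts have a generalized Pareto tail with shape $\gamma$, such that $\rho(\mu_F)\le\rho(\mu_{F^\circ})$ for every proper $\rho$.
\end{corollary}

Here $F^\circ$ may have exactly the right tail in every case, and $F$ the wrong one in every case. Conditioning on extreme outcomes does not help.

\begin{corollary}\label{cor:cond}
Fix a threshold $u$. A functional of the law of the CRPS given $Y>u$ that never prefers a rival to the ideal forecaster is constant on $\cP$.
\end{corollary}

Consider finally the benchmark of \citet{TFNF}. The rate $\Delta$ has a gamma law with shape and rate $1/\gamma$, where $0<\gamma<1$, and $\mathbb P(Y>x\mid\Delta)=e^{-\Delta x}$. The $\lambda$-informed forecaster mixes the ideal forecast, with weight $\lambda$, and the Pareto climatology. The extremist issues the exponential law with rate $\Delta/\kappa$, $\kappa>1$, and thus has the right tail regime.

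\begin{corollary}\label{cor:bench}
For any two of these forecasters, $m(\mu_F)<m(\mu_{F'})$ implies $\mu_F\preceq\mu_{F'}$.
\end{corollary}

Relative to the ideal forecaster, the mean CRPS is $1+(\kappa-1)^2/(\kappa+1)$ for the extremist and $2/(2-\gamma)$ for the climatology. For $\gamma=1/4$ and $\kappa=1.8$, these ratios are $1.23$ and $1.14$. Hence no proper functional of the CRPS distribution prefers this extremist to the climatology, although the tail equivalence principle of \citet{TFNF} asks for it.

Changing the score does produce the desired ranking. With $\overline F=1-F$, the score
\[
S_u(F,y)=\overline F(u)^{1/2}+\one\{y>u\}\,\overline F(u)^{-1/2}
\]
is proper, because $x^{1/2}+gx^{-1/2}$ is smallest at $x=g$. Since $\E e^{-\Delta x}=(1+\gamma x)^{-1/\gamma}$, its mean is $O(u^{-1/\gamma})$ for each extremist. For a $\lambda$-informed forecaster with $\lambda<1$, it is at least $(1-\lambda)^{1/2}(1+\gamma u)^{-1/(2\gamma)}$. The extremist therefore wins for large $u$.

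\section{Limitations of general verification procedures}\label{sec:finite}

\subsection{Procedures in finite samples}

A verifier need not go through a score at all. Fix a sample size $n$ and a convex class $\cF$ of laws on $\R$. A \emph{procedure} is any real function
\[
V(F_1,\dots,F_n;\,y_1,\dots,y_n)
\]
of the issued forecasts and the observations, as in the prequential principle of \citet{Dawid84}. We only require that, for fixed forecasts, it be integrable under every product of laws from $\cF$.

A \emph{forecaster} $\mathbf F$ issues on day $t$ a law $F_t(y_{<t})\in\cF$ that depends measurably on the past observations. We consider only forecasters with finitely many possible forecasts, which weakens the hypothesis of propriety below. Write $V(\mathbf F)$ for the value that $\mathbf F$ receives. Write $\E_{\mathbf G}$ for the expectation when $G_t(Y_{<t})$ is the true conditional law of $Y_t$.

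\begin{definition}
The procedure $V$ is \emph{proper} if $\E_{\mathbf G}V(\mathbf G)\le\E_{\mathbf G}V(\mathbf F)$ for all $\mathbf F$ and $\mathbf G$. It is \emph{proper near independence} if, for some $\varepsilon>0$, this holds for all $\mathbf F$ and all $\mathbf G$ such that any two values of the same $G_t$ are within total variation distance $\varepsilon$.
\end{definition}

\subsection{Propriety forces additivity}

The first statement uses a continuity condition.
\begin{itemize}
\item[(C)] If $F\in\cF$, $P$ is finitely supported and $0<\lambda<1$, then $(1-\lambda)F+\lambda P\in\cF$. When any one forecast $F_t$ is replaced by $(1-\lambda)F_t+\lambda P$, the value of $V$ tends to its original value as $\lambda\downarrow0$.
\end{itemize}
Continuous functions of CRPS values satisfy (C). The condition also allows $V$ to depend on the tail indices of heavy-tailed forecasts, which added atoms do not change.

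\begin{theorem}\label{th:add}
Under {\rm(C)}, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $V$ is proper.
\item[\rm(ii)] $V$ is proper near independence.
\item[\rm(iii)] $V=h(y_1,\dots,y_n)+\sum_{t=1}^nS_t(F_t,y_t;y_{<t})$, where each term is integrable like $V$ and each $S_t(\cdot,\cdot\,;y_{<t})$ is a proper scoring rule.
\end{itemize}
If a proper $V$ is also invariant under permutations of the pairs $(F_t,y_t)$, there is a single proper scoring rule $S$ such that
\begin{equation}\label{eq:avg}
V=h(y_1,\dots,y_n)+\frac1n\sum_{t=1}^nS(F_t,y_t).
\end{equation}
\end{theorem}

The term $h$ cancels when forecasters are compared. Exact independence is a true exception: by backward induction, the product $\prod_t\CRPS(F_t,y_t)$ is then proper. Any amount of serial dependence destroys this property. For density forecasts, a version of the theorem holds with no continuity at all.

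\begin{theorem}\label{th:add2}
Suppose that the laws of $\cF$ are mutually equivalent. Then {\rm(i)} and {\rm(ii)} are each equivalent to the existence of a decomposition $V=\sum_tS_t(F_{\le t};y_{\le t})$ into integrable terms, and of functions $H_t$, such that for all forecasts and almost every $y_{<t}$,
\[
\int S_t(F_{<t},F;y_{<t},z)\,dG(z)\ \ge\ H_t(G;y_{<t}),\quad\text{with equality if }F=G.
\]
\end{theorem}

So each term is again a proper score, and its entropy $H_t$ does not involve the earlier forecasts. A proper score is a supergradient of its entropy \citep{GR07}, so earlier forecasts can only serve to choose among supergradients. Both theorems are proved in \ref{app:add}. They are close in spirit to the result of \citet{DLP12} that local proper scores on a discrete space decompose over cliques.

\subsection{The forecaster's dilemma for arbitrary procedures}

\begin{corollary}\label{cor:dilemma}
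Let $V$ be proper and satisfy {\rm(C)}.
\begin{itemize}
\item[\rm(a)] Suppose that $V$ is permutation invariant, and ignores $F_t$ whenever $y_t$ is smaller than all the other observations. Then $V$ ignores all the forecasts.
\item[\rm(b)] Suppose that $0\le V\le1$. For all $\mathbf F$, $\mathbf G$ and $k\le n$, there are $k$ days such that following $\mathbf F$ on these days and $\mathbf G$ on the others raises the expected value of $V$ by at most $k/n$.
\end{itemize}
\end{corollary}

Part (a) covers procedures that look only at the largest observations. It applies to the index of \citet{TFNF} when the threshold is an empirical quantile, and shows that no variant of this kind can be proper. In part (b), $V$ may be the rejection probability of a test, for instance of tail calibration. A proper test then has power at most $0.1$ above its size against some forecaster who is arbitrarily wrong on one day in ten, however long the record.

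\section{Discussion}\label{sec:disc}

We have determined how far forecast evaluation can move away from averages and remain proper. In large samples, the CRPS distribution offers its mean and the order of its return levels, and nothing else. The second feature supports the idea of applying EVT to the score, provided that one uses the unconditional distribution and keeps only the order of magnitude of the tail. It rewards the anticipation of extremes rather than the shape of the forecast tail. To reward that shape, one has to change the score, as with $S_u$ in Section~\ref{sec:cons}.

The results have limits. Theorems~\ref{th:add} and~\ref{th:add2} concern exact propriety. They do not exclude procedures whose hedging gain vanishes as $n$ grows, such as collective skill scores \citep{Pohle26} or the measures constructed by \citet{Gokul26}. The failures of propriety in Section~\ref{sec:law} persist in the limit, but those results concern only the law of the score. Theorems~\ref{th:bounded} and~\ref{th:crps} use two-point forecasts, and a verifier who admits only a parametric family may have more options. Finally, we have not classified the proper functionals of CRPS laws that are not regular, where further invariants appear.

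\appendix

\section{Chains of hedges and proof of Theorem~\ref{th:bounded}}\label{app:bounded}

We first note that
\begin{equation}\label{eq:chain}
\mu\preceq\nu\iff \mu=\mu_0\lhd\mu_1\lhd\dots\lhd\mu_k=\nu\ \text{ for some }k\ge0\text{ and some }\mu_j .
\end{equation}
A chain clearly implies $\mu\preceq\nu$. Conversely, give the value $0$ to the laws that are joined to $\nu$ by a chain and the value $1$ to the others. This functional is proper and vanishes at $\nu$, so $\mu\preceq\nu$ forces it to vanish at $\mu$.

We extend $\lhd$ by normalization to finite measures of equal mass. It is preserved by finite or countable sums with finite total mass and first moment. Indeed, one may draw one of the corresponding prediction spaces at random and tell the forecasters which one was drawn.

\begin{lemma}\label{lem:transport}
Under {\rm(A)}, let $\alpha,\beta$ have bounded support and $m(\alpha)<m(\beta)$. Then there is a finite chain from $\alpha$ to $\beta$ in which each link is either $\lhd$ or an increase in the stochastic order.
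\end{lemma}

\begin{proof}
\emph{Step 1: every pair of positive scores is attained.} For $a>0$ and $p<p'$, let $u_0=\ell_0(a,p')-\ell_0(a,p)$ and $d_0=\ell_1(a,p)-\ell_1(a,p')$. Strict propriety gives
\begin{equation}\label{eq:two}
(1-p)u_0>p\,d_0,\qquad (1-p')u_0<p'd_0 .
\end{equation}
Eliminating $d_0$ gives $u_0>0$, and then $d_0>0$. Moreover $\ell_0(a,0)=\ell_1(a,1)=0$, and both functions vanish at $a=0$.

Fix $M>0$ and choose $\bar a$ with $\ell_0(\bar a,\frac12)+\ell_1(\bar a,\frac12)>2M$. Let $s,s'\in(0,M]$. For each $a>0$ there is a unique $p(a)\in(0,1)$ such that $(\ell_0,\ell_1)(a,p(a))=c(a)\,(s,s')$ for some $c(a)>0$. By strict monotonicity, $p(a)$ and $c(a)$ are continuous. We have $c(a)\to0$ as $a\to0$, and propriety at $p=\frac12$ gives $c(\bar a)(s+s')>2M$. So $c(a)=1$ for some $a\le\bar a$.

Taking $s=s'$ shows that $\delta_s\lhd\delta_s$ for all $s>0$. A sure outcome gives $\delta_0\lhd\delta_0$. We may therefore add any finitely supported measure to both sides of a link.

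\emph{Step 2: a nearly lossless exchange.} Fix $0<\eta<M$ and $\varepsilon\in(0,1)$. We claim that the following holds for all small $h\le\varepsilon/2$. If $s\in[\eta,M]$ and $s'\in(0,M]$ are multiples of $h$, there are $p\in(0,1)$ and positive multiples $u,d\le\varepsilon$ of $h$, with $d\le s'$, such that
\begin{equation}\label{eq:loss}
(1-p)u-pd\le\varepsilon p\,\big(d+\one\{d=s'\}\big),
\end{equation}
and such that a link $\lhd$ followed by a stochastic increase leads from $(1-p)\delta_s+p\delta_{s'}$ to $(1-p)\delta_{s+u}+p\delta_{s'-d}$.

By Step 1, $(s,s')=(\ell_0,\ell_1)(a,p)$ for a point $(a,p)$ of the compact set
\[
\Lambda=\{(a,p)\in[0,\bar a]\times[0,1]:\ell_0(a,p)\ge\eta\},
\]
on which $a$ and $p$ are bounded away from $0$. Let the truth be $F_{a,p}$ and the rival $F_{a,p'}$ with $p'>p$. The rival's scores are $s+u_0$ and $s'-d_0$. Choose $\kappa\in(0,\frac12)$ such that $u_0,d_0\le\varepsilon/2$ whenever $a\le\bar a$ and $p'-p\le\kappa$.

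If $p\ge1-\kappa$, take $p'=1$. Then $d=d_0=s'$, and we round $u_0$ up to a multiple $u$ of $h$. As $1-p\le p$ and $u\le\varepsilon$, inequality \eqref{eq:loss} holds.

Otherwise $(a,p)$ lies in the compact set $\Lambda'=\Lambda\cap\{p\le1-\kappa\}$. Take $p'=p+\theta$, where $\theta\in(0,\kappa)$ is fixed so small that $(1-p)p'\le(1+\varepsilon/2)\,p(1-p')$ on $\Lambda'$. By \eqref{eq:two}, $(1-p)u_0\le(1+\varepsilon/2)\,pd_0$. The continuous positive functions $u_0$ and $d_0$ are bounded away from $0$ on $\Lambda'$. For small $h$, rounding $u_0$ up and $d_0$ down therefore gives $d>0$ and $(1-p)u\le(1+\varepsilon)pd$. In both cases rounding only raises the scores, which proves the claim.

\emph{Step 3: transport.} Let $X\sim\alpha$ and $X'\sim\beta$ be independent and bounded by $B$. Put $\eta=(m(\beta)-m(\alpha))/2$ and $M=B+\eta+1$. Choose $\varepsilon$ with $\varepsilon(M+3)<\eta$, and $h$ as in Step 2.

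View the probability space as a unit mass of particles. Each has a \emph{position}, initially $X+\eta$ rounded up to a multiple of $h$, and a fixed \emph{target}, equal to $X'$ rounded down to a multiple of $h$. The initial law of the positions is a stochastic increase of $\alpha$. A \emph{cell} consists of the particles with a given position and target. Call a cell \emph{high} if its position exceeds its target, and \emph{low} if its position is at most its target minus $\varepsilon$.

While both kinds of cell are occupied, choose an occupied low cell of minimal position $s$ and an occupied high cell of maximal position $s'$. Apply Step 2, moving mass $\omega(1-p)$ up from the first cell and mass $\omega p$ down from the second. Take $\omega$ maximal, so that one of the two cells is emptied.

Moves have length at most $\varepsilon$, so a high particle never becomes low and a low particle never becomes high. Hence low positions stay in $[\eta,M]$, and all positions stay in $[0,M]$. By the choice of $s$ and $s'$, an emptied cell is never refilled. There are finitely many cells, so the process stops.

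A high particle descends by at most $M$ in total and reaches $0$ at most once. By \eqref{eq:loss}, the final mean position is thus at most $m(\alpha)+\eta+h+\varepsilon(M+1)$. If no low particle remained, it would be at least $m(\beta)-h-\varepsilon$. These two bounds contradict $\varepsilon(M+3)<\eta$. So the process stops with no high particle, and a last stochastic increase leads to $\beta$.
\end{proof}

The first assertion of Theorem~\ref{th:bounded} follows at once. For the second, let $m(\mu)\le m(\nu)$. Truncate both laws and shift the second one slightly to the right. This gives bounded laws $\mu_j\to\mu$ and $\nu_j\to\nu$ in $W_1$ with $m(\mu_j)<m(\nu_j)$. Hence $\rho(\mu)\le\rho(\nu)$. \qed

\section{Proof of Theorem~\ref{th:crps}}\label{app:crps}

\emph{Necessity.} Let $\|\cdot\|$ be the norm of $L^2(\R)$ and let $Z=\one\{\cdot\ge Y\}-F$. Then $\E[Z\mid\cA]=G-F$. By \eqref{eq:crps}, the square roots of the two scores are
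\[
R_F=\|Z\|,\qquad R_G=\|Z-\E[Z\mid\cA]\| .
\]
It follows that
\begin{equation}\label{eq:pyth}
\E R_F^2=\E R_G^2+\E\|F-G\|^2,\qquad R_G\le R_F+\E[R_F\mid\cA].
\end{equation}
So $\mu\lhd\nu$ implies $\mu=\nu$ or $m(\mu)<m(\nu)$.

If $R\ge0$ and $R^2\sim\mu$, then $\int_0^t\sqrt{q_\mu}$ is the supremum of $\E[RW]$ over the random variables $0\le W\le1$ with $\E W\le t$. This class is stable under conditional expectation, and \eqref{eq:pyth} gives $\E[R_GW]\le\E[R_FW]+\E[R_F\,\E[W\mid\cA]]$. Thus $\mu\lhd\nu$ implies the Hardy--Littlewood--P\'olya type bound
\begin{equation}\label{eq:hlp}
\int_0^t\sqrt{q_\mu}\le2\int_0^t\sqrt{q_\nu},\qquad 0<t<1.
\end{equation}
Now let $\mu\neq\nu$ be joined by a chain of $k$ links, with $\nu$ regular. Then $m(\mu)<m(\nu)$. For $t\le t_0$, \eqref{eq:hlp} and \eqref{eq:reg} give
\[
t\sqrt{q_\mu(t)}\le2^k\int_0^t\sqrt{q_\nu}\le\frac{2^k\sqrt K}{1-\xi/2}\;t\sqrt{q_\nu(t)} .
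\]
By \eqref{eq:chain}, this proves the direct implication in \eqref{eq:order}.

\emph{Sufficiency.} The forecast $\frac12(\delta_{-2s}+\delta_{2s})$ has CRPS equal to $s$ at every point of $[-2s,2s]$. Let $X\le X'$ be nonnegative and $\cA$-measurable, and let $Y=\pm2X$ with equal conditional probabilities. The ideal forecaster scores $X$, and the rival $\frac12(\delta_{-2X'}+\delta_{2X'})$ scores $X'$. Hence, for the CRPS, every stochastic increase is a link $\lhd$. In particular, any measure with a finite first moment may be added to both sides of a link. Also, Lemma~\ref{lem:transport} gives chains made of $\lhd$ only. Rescaling the outcome shows that $\lhd$ is preserved by dilations of the score axis.

Assume that $m(\mu)<m(\nu)$ and, after reducing $t_0$, that $q_\mu\le Cq_\nu$ on $(0,t_0]$. As $\xi<1$, there is an integer $N\ge2$ with
\[
L:=CK(2N)^\xi<N .
\]
By Lemma~\ref{lem:transport}, a chain of some length $k$ joins $\delta_L+(N-1)\delta_0$ to $N\delta_1$. We use this one chain at all scales simultaneously.

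Choose $\tau>0$ with $N\tau\le t_0$ and $\int_{N\tau}^1q_\nu>m(\mu)$. Let $\mu'$ be the image under $q_\mu$ of Lebesgue measure on $(0,\tau]$, and let $\nu'$ be the image under $q_\nu$ of Lebesgue measure on $(0,N\tau]$. Put $\mu''=\mu-\mu'$ and $\nu''=\nu-\nu'$. For $j\ge0$, let $t_j=2^{-j}\tau$ and $a_j=q_\nu(Nt_j)$. By \eqref{eq:reg},
\[
q_\mu\le Cq_\nu(t_{j+1})\le La_j\ \text{ on }(t_{j+1},t_j],\qquad q_\nu\ge a_j\ \text{ on }(Nt_{j+1},Nt_j].
\]
These intervals have lengths $t_{j+1}$ and $Nt_{j+1}$. Therefore
\[
\mu'+(N-1)\tau\delta_0\ \lhd\ \sum_jt_{j+1}\big\{\delta_{La_j}+(N-1)\delta_0\big\}\ \lhd\cdots\lhd\ \sum_jNt_{j+1}\delta_{a_j}\ \lhd\ \nu'.
\]
The two outer links are stochastic increases. The $k$ middle links are obtained by summing the dilated copies of the fixed chain, link by link. First moments increase along the chain, so they are all finite.

The measures $\mu''$ and $(N-1)\tau\delta_0+\nu''$ have bounded support and the same mass $1-\tau$. The first has the smaller first moment, by the choice of $\tau$. Lemma~\ref{lem:transport} joins them by a chain. Altogether,
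\[
\mu=\mu'+\mu''\ \preceq\ \mu'+(N-1)\tau\delta_0+\nu''\ \preceq\ \nu'+\nu''=\nu .
\]

\emph{The last assertion.} The condition is necessary by \eqref{eq:order}. If $\rho$ satisfies it, then $\tilde\rho(\mu)=\inf\{\rho(\nu):\nu\text{ regular},\ \mu\preceq\nu\}$ is proper and agrees with $\rho$ on regular laws. \qed

\emph{Failure at $\gamma=1$.} For $L>0$, split $Z=Z_1+Z_2$ radially, with $\|Z_2\|\le L$ and $\|Z_1\|=(R_F-L)_+$. Then $R_G\le\|Z_1-\E[Z_1\mid\cA]\|+2L$, so that
\[
\E(R_G-2L)_+^2\le\E(R_F-L)_+^2 .
\]
Hence $\rho(\mu)=\limsup_{L\to\infty}\,\log L\int(\sqrt s-L)_+^2\,d\mu(s)$ is proper. It equals $c/2$ when $\mu(s,\infty)\sim c/(s\log^2s)$. Two laws of this form have return levels of the same order. After a shift of the other law, the one with the larger $c$ has the smaller mean. This pair satisfies the right-hand side of \eqref{eq:order} but not the left-hand side.

\section{Proof of Theorem~\ref{th:log}}\label{app:log}

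We claim that $\mu\lhd\nu$ if and only if $\int_0^1e^{q_\mu-q_\nu}\le1$.

Let $X=-\log g(Y)$ and $X'=-\log f(Y)$ be the scores of the ideal forecaster and of a rival. Then $\E e^{X-X'}=\E[f(Y)/g(Y)]\le1$. The expectation of the product $e^Xe^{-X'}$ is smallest when the two factors are oppositely ordered, by the rearrangement inequality. This gives the direct implication.

Conversely, put $\varphi(t)=\int_{1/2}^te^{q_\mu}+\one\{t>\frac12\}$ and $Y=\varphi(U)$, with $U$ uniform on $(0,1)$. The density of $Y$ satisfies $g(\varphi(t))=e^{-q_\mu(t)}$. Define $f(\varphi(t))=e^{-q_\nu(t)}$, which has total mass $\int e^{q_\mu-q_\nu}\le1$. Place the missing mass on the interval $(0,1)$, which lies outside the range of $\varphi$. The two scores are $q_\mu(U)$ and $q_\nu(U)$, and the claim follows.

Write $z=q_\mu-q_\nu$. If a chain of $k$ links joins $\mu$ to $\nu\ne\mu$, H\"older's inequality gives $\int e^{z/k}\le1$. Jensen's inequality then gives $\int z<0$, since $z$ is not almost everywhere zero.

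Conversely, suppose that $\int z<0$ and $\int e^{cz}<\infty$ for some $c>0$. As $c\downarrow0$, the function $(e^{cz}-1)/c$ decreases to $z$. So $\int e^{z/k}\le1$ for large $k$. The nonincreasing functions $q_\mu-(j/k)z$, $0\le j\le k$, are then the return levels of a chain from $\mu$ to $\nu$. We conclude by \eqref{eq:chain}. \qed

\section{Proofs for Section~\ref{sec:cons}}\label{app:cons}

\emph{Corollary~\ref{cor:index}.} Let $\mu\lhd\nu$. A finite mean gives $\gamma_+(\nu)\le1$. If $\gamma_+(\nu)<\xi<2$, then $q_\nu(t)\le t^{-\xi}$ for small $t$. By \eqref{eq:hlp}, $q_\mu(t)=O(t^{-\xi})$, so $\gamma_+(\mu)\le\xi$.

\emph{Corollary~\ref{cor:blind}.} Choose $\eta>0$ with $\eta^2<\E\|F^\circ-G\|^2$. Take the finitely supported laws with rational atoms and weights. Mix each of them, with any rational weight in $(0,1)$, with a generalized Pareto law of shape $\gamma$ that starts at its largest atom. This countable family is $\|\cdot\|$-dense among the laws with a finite mean. Enumerate it, and let $F$ be its first member with $\|F-G\|\le\eta$.

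By \eqref{eq:pyth}, $m(\mu_F)<m(\mu_{F^\circ})$. The necessity part of Theorem~\ref{th:crps} gives $q_{\mu_G}=O(q_{\mu_{F^\circ}})$. Since $R_F\le R_G+\eta$ and $q_{\mu_{F^\circ}}$ is bounded away from zero near $t=0$, also $q_{\mu_F}=O(q_{\mu_{F^\circ}})$. Theorem~\ref{th:crps} now applies.

\emph{Corollary~\ref{cor:cond}.} Take any $\mu,\nu\in\cP$. Let $X\sim\mu$ and $X'\sim\nu$ be known to the forecasters, and let $B\in\{0,1\}$ be an independent fair coin. If $X>0$, put $Y=u+4XB$ and hide $B$. If $X=0$, put $Y=u+B$ and reveal $B$. Then $\{Y>u\}=\{B=1\}$, and the ideal forecaster scores $X$. The rival issues a point mass at distance $X'$ from the upper possible value, and scores $X'$ on $\{Y>u\}$. Hence $\rho(\mu)\le\rho(\nu)$ for all $\mu$ and $\nu$.

\emph{Corollary~\ref{cor:bench}.} It suffices to show that each $q_{\mu_F}(t)$ is of exact order $t^{-\gamma}$, for then each $\mu_F$ is regular and Theorem~\ref{th:crps} applies. Both $Y$ and $1/\Delta$ have tails of exact order $x^{-1/\gamma}$. The CRPS is at most $Y$ plus the mean of the forecast, hence at most $Y+c/\Delta+c$ for a constant $c$. This gives the upper bound.

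For the lower bound, the triangle inequality in $L^2(\R)$ gives
\[
|y-y'|^{1/2}\le\CRPS(F,y)^{1/2}+\CRPS(F,y')^{1/2}.
\]
So $\{y:\CRPS(F,y)<s\}$ has diameter at most $4s$, and probability at most $4s\Delta$ given $\Delta$. Therefore $\mathbb P(\CRPS(F,Y)\ge s)\ge\frac12\mathbb P(1/\Delta\ge8s)$. \qed

\section{Proofs for Section~\ref{sec:finite}}\label{app:add}

Fix a reference forecast $M\in\cF$ and define
\[
W_t(F_{\le t};y_{\le t})=\int V(F_{\le t},M,\dots,M;\,y_{\le t},z)\,dM^{\otimes(n-t)}(z).
\]
We set $W_t=0$ where the integral does not exist, which is a null set for every product of laws from $\cF$. Put $s_t=W_t-W_{t-1}$, so that $V=W_0+\sum_ts_t$, and
\[
H_t(F_{<t},Q;x)=\int s_t(F_{<t},Q;x,z)\,dQ(z),\qquad x\in\R^{t-1}.
\]
Below, $F\wedge F'$ is the largest measure that lies below both $F$ and $F'$.

\begin{lemma}\label{lem:key}
Let $V$ be proper near independence, and let all the forecasts below be fixed elements of $\cF$.
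\begin{itemize}
\item[\rm(a)] For $\bigotimes_{r<t}F_r$-almost every $x$, $\ H_t(F_{<t},Q;x)\le\int s_t(F_{<t},Q';x,z)\,dQ(z)$.
\item[\rm(b)] With $\pi=\bigotimes_{r<t}(F_r\wedge F_r')$, one has $H_t(F_{<t},Q;\cdot)=H_t(F'_{<t},Q;\cdot)$ $\pi$-almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let the outcomes be independent with laws $F_1,\dots,F_{t-1},Q,M,\dots,M$. Let the rival be truthful, except that it issues $Q'$ on day $t$ when $y_{<t}\in A$. Propriety gives the inequality integrated over $A$, and $A$ is an arbitrary Borel set.

(b) We have $H_t(F_{<t},M;\cdot)=0$ almost everywhere, and the segment from $M$ to $Q$ can be cut into steps of total variation at most $\varepsilon$. So it suffices to prove (b) for the difference $H_t(F_{<t},Q;\cdot)-H_t(F_{<t},Q';\cdot)$, where $Q$ and $Q'$ are $\varepsilon$-close. We pass from $F_{<t}$ to $F'_{<t}$ one coordinate at a time. For one such change, let $F^\lambda$, $0\le\lambda\le1$, be the linear interpolation. Its product law is $P_\lambda=(1-\lambda)P_0+\lambda P_1$, and $P_\lambda\ge\pi$. Put
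\[
K_\lambda(x)=\int W_t(F^\lambda,Q';x,z)\,dQ'(z),\qquad D_\lambda=H_t(F^\lambda,Q;\cdot)-H_t(F^\lambda,Q';\cdot).
\]
Let $\mathbf F^{\lambda,A}$ issue $F^\lambda$ before day $t$ and $M$ after it. On day $t$ it issues $Q$ if $y_{<t}\in A$, and $Q'$ otherwise. When the truth is $\mathbf F^{\lambda,A}$, the forecaster $\mathbf F^{\lambda',A}$ has expected value $\int(K_{\lambda'}+\one_AD_{\lambda'})\,dP_\lambda$. Propriety near independence therefore gives
\[
\int_A(D_\lambda-D_{\lambda'})\,dP_\lambda\le\int(K_{\lambda'}-K_\lambda)\,dP_\lambda .
\]
The right-hand side does not depend on $A$. Choose $A=\{D_\lambda>D_{\lambda'}\}$, and add the same inequality with $\lambda$ and $\lambda'$ exchanged:
\[
\int|D_\lambda-D_{\lambda'}|\,d\pi\le(\lambda'-\lambda)\int(K_{\lambda'}-K_\lambda)\,d(P_0-P_1).
\]
We sum over $\lambda=j/N$ and $\lambda'=(j+1)/N$, as is classical for incentive constraints along a segment \citep{Savage71}. The right-hand side telescopes, and
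\[
\int|D_0-D_1|\,d\pi\le\frac1N\int(K_1-K_0)\,d(P_0-P_1).
\]
Letting $N\to\infty$ proves (b).
\end{proof}

\emph{Proof of Theorem~\ref{th:add2}.} For equivalent laws, all the measures in Lemma~\ref{lem:key} have the same null sets. So (ii) gives the decomposition, with $S_t=s_t$ and the constant $W_0$ absorbed in $S_1$. Conversely, assume the decomposition and condition on $Y_{<t}$. The expected $t$-th term of any forecaster is at least $\E_{\mathbf G}H_t(G_t;Y_{<t})$, with equality for $\mathbf G$. Only finitely many null sets are involved. This gives (i), and (i) implies (ii). \qed

\medskip
\emph{Proof of Theorem~\ref{th:add}.} The same conditioning shows that (iii) implies (i), and (i) implies (ii). Assume (ii). Under (C), every point is an atom of some product of laws from $\cF$, so the integrals defining $W_t$ and $H_t$ exist everywhere. Fix a finite set $B\subset\R$, and let $\cF_B$ consist of the laws in $\cF$ that have an atom at every point of $B$.

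Let $F_{<t}\in\cF_B^{t-1}$ and $x\in B^{t-1}$. By Lemma~\ref{lem:key}, $s(Q,z)=s_t(F_{<t},Q;x,z)$ is a proper score, and its entropy $H(Q)$ is the same for all such $F_{<t}$. For $Q\in\cF_B$ and $b\in B$, put $Q_\lambda=(1-\lambda)Q+\lambda\delta_b$. Propriety at $Q$ and at $Q_\lambda$ gives
\begin{equation}\label{eq:sandwich}
s(Q_\lambda,b)\le\frac{H(Q_\lambda)-(1-\lambda)H(Q)}{\lambda}\le s(Q,b).
\end{equation}

We show by backward induction on $t$ that $s_t$ does not depend on $F_{<t}$, as long as forecasts are in $\cF_B$ and observations in $B$. Suppose that this holds for all larger indices. In the identity $s_t=V-W_{t-1}-\sum_{r>t}s_r$, only $V$ then depends on $F_t$. By (C), $s(Q_\lambda,b)\to s(Q,b)$ as $\lambda\downarrow0$. By \eqref{eq:sandwich}, $s(Q,b)$ is determined by $H$, which completes the induction.

Consequently, on $\cF_B^n\times B^n$, the change in $V$ caused by replacing $F_t$ with $\tilde F_t$ depends neither on the other forecasts nor on $y_{t+1},\dots,y_n$. This statement is an identity between four values of $V$, and it extends to all forecasts and observations. To see this, let $B$ contain the observations involved. Mix each forecast involved with the uniform law on $B$, using a separate weight for each. By (C), we may let these weights tend to zero one after another.

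Now put $h(y)=V(M,\dots,M;y)$ and
\[
S_t(F,y_t;y_{<t})=V(M,\dots,M,F,M,\dots,M;y)-h(y),
\]
with $F$ in position $t$. The right-hand side does not depend on the later observations. Replacing the forecasts one at a time gives $V=h+\sum_tS_t$. The differences $S_t(Q',z;x)-S_t(Q,z;x)$ coincide with those of $s_t$. So Lemma~\ref{lem:key}(a), applied with forecasts $F_{<t}$ that have atoms at $x$, shows that $S_t(\cdot,\cdot\,;x)$ is proper. This proves (iii).

If $V$ is permutation invariant, exchanging days $1$ and $t$ gives $S_t(F,y_t;y_{<t})=S_1(F,y_t)$. Thus \eqref{eq:avg} holds with $S=nS_1$. \qed

\medskip
\emph{Proof of Corollary~\ref{cor:dilemma}.} (a) Any real $y$ can be the strictly smallest observation. By \eqref{eq:avg}, $S(F,y)$ then does not depend on $F$.

(b) Put $a_t=\E_{\mathbf G}[S_t(F_t,Y_t;Y_{<t})-S_t(G_t,Y_t;Y_{<t})]$. Then $\sum_ta_t=\E_{\mathbf G}[V(\mathbf F)-V(\mathbf G)]\le1$. Following $\mathbf F$ on a set of days costs the sum of the corresponding $a_t$. The $k$ smallest of them sum to at most $k/n$. \qed

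\end{document}
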